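\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\la}{\lambda}

\begin{document}
\title{The $N$-eigenvalue Problem for All $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each irreducible representation of a compact simple Lie group, we find the
least number of distinct eigenvalues of an element of given order. This extends
the classification of Larsen, Rowell, and Wang from $N=3$ to all $N$. We also
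show that an irreducible compact group generated by a conjugacy class whose
eigenvalues form a Sidon set of size at least three contains the special unitary
group, with the single exception of Klein's group. Finally, we solve the
$3$-eigenvalue problem without assuming that the group is infinite modulo its
center or indecomposable.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that an irreducible compact group $G\subset U(V)$ is topologically
generated by the conjugacy class of an element $g$. We study two questions:
\begin{enumerate}
\item How few distinct eigenvalues can $g$ have?
\item Which sets of eigenvalues force $G$ to contain $\SU(V)$?
\end{enumerate}

The groups infinite modulo center in which $g$ can have two eigenvalues, with
ratio other than $-1$, were found by M.~Freedman, M.~Larsen, and Z.~Wang
\cite{FLW}. Their list agrees with the one that J-P.~Serre \cite{Se} had obtained
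for cocharacters with two weights. For finite groups, the subject goes back to
Blichfeldt \cite{Bl}; see also \cite{Wa}. Larsen, E.~Rowell, and Wang \cite{LRW}
posed the problem for $N$ eigenvalues. For indecomposable groups infinite modulo
center, they gave a necessary condition on the highest weight for each $N$ and a
list for $N=3$. They also showed that, for such groups, three eigenvalues not in
geometric progression force $\SU(V)\subset G$.

We keep their terminology. A \emph{pair} $(G,V)$ is a compact Lie group with a
faithful irreducible unitary representation, here always of dimension at least
$2$. A \emph{generating element} is one whose conjugacy class generates a dense
subgroup. A finite subset of $\C^\times$ has the \emph{no-cycle property} if it
contains no coset of a non-trivial finite subgroup. The pair has the
\emph{$N$-eigenvalue property} if the spectrum of some generating element has $N$
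elements and the no-cycle property. We write $\bar G=G/Z(G)$, and call the order
of an element in $\bar G$ its \emph{projective order}. The pair is
\emph{decomposable} if $\bar G$ is the direct product of two groups acting
projectively on the factors of a non-trivial decomposition $V=V'\otimes V''$.

Our answer to (1) is a formula. For an irreducible representation of a simple
group, with highest weight $\la$ and dual highest weight $\la^*$, put
\begin{equation}\label{e:delta}
\delta(\la)=\min_i\,\langle\la+\la^*,\varpi_i^\vee\rangle,
\end{equation}
where the $\varpi_i^\vee$ are the fundamental coweights. We prove that the least
number of eigenvalues of an element of projective order $n\ge2$ is exactly
$$\min\bigl(n,\,1+\delta(\la)\bigr).$$
No hypothesis on the spectrum is needed. It follows that an indecomposable pair,
infinite modulo center, has the $M$-eigenvalue property for some $M\le N$ if and
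only if $\bar G$ is connected and simple and $\delta(\la)\le N-1$
(Theorem~\ref{t:main}). For $N=3$ this recovers the list of \cite{LRW} and
supplies a missing family.

For (2), recall that $X\subset\C^\times$ is a \emph{Sidon set} if the ratios
$x/y$, for $x\ne y$ in $X$, are all distinct. Such a set has the no-cycle
property. A set of three elements with the no-cycle property is Sidon exactly
when it is not a geometric progression. We prove that a generating element with
a Sidon spectrum of any size $N\ge3$ forces $\SU(V)\subset G$, unless $\bar G$ is
Klein's group of order $168$ and $\dim V=3$ (Theorem~\ref{t:sidon}). Here $G$ is
not assumed to be infinite or indecomposable. We then list all pairs with the
$3$-eigenvalue property (Theorem~\ref{t:three}).

Several ideas come from earlier work. Sumset inequalities were applied to tensor
products in \cite{LRW}; we apply them inside a single simple group. Replacing an
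element by a torus is a variant of Gabber's torus trick \cite[Ch.~1]{Ka}. We
combine it with Larsen's alternative and the classification of groups with small
fourth moment \cite{GT,BNRT}. Sidon sets are used to compute fourth moments, in a
different setting, in \cite{FFK}. Elements of prime order $p$ with fewer than $p$
eigenvalues were studied by Zalesski \cite{Z1,Z2}, who determined the
quasi-simple groups containing them. The quasi-simple groups in
Theorem~\ref{t:three} are therefore not new examples; what we prove is that the
list is complete, for elements of all orders and groups of all kinds.

The second section proves the bound for simple groups, and the third deduces the
classification for all $N$. Neither uses the classification of finite simple
groups. The fourth section treats Sidon spectra, and the fifth completes the case
$N=3$. We end with an application to braid groups and an account of what remains
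open.

\section{Infinite groups}\label{s:inf}

Let $D$ be a simply connected compact simple Lie group, with maximal torus $T$,
root system $\Phi$, root lattice $Q$, and highest root $\theta$. We number the
simple roots as in \cite{Bo}. Let $\la=\sum a_i\varpi_i$ be a non-zero dominant
weight and $\Pi(\la)$ the set of weights of $V_\la$. A Weyl-invariant set of
weights, each obtained from $\la$ by subtracting positive roots, is contained in
$\Pi(\la)$. Applying this to a tensor product gives
\begin{equation}\label{e:sum}
\Pi(\la+\mu)=\Pi(\la)+\Pi(\mu).
\end{equation}

The \emph{width} $w_h(\la)$ of a coweight $h\colon Q\to\Z$ is the difference
between its largest and smallest values on $\Pi(\la)$. For dominant $h$ it equals
$\langle\la+\la^*,h\rangle$, which is additive in $h$ and in $\la$. We write
$w_i$ for $w_{\varpi_i^\vee}$, so that $\delta(\la)=\min_i w_i(\la)$. Put
$k(\la)=\langle\la,\theta^\vee\rangle$. Then
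$2k(\la)=w_{\theta^\vee}(\la)\ge\delta(\la)$, and the $\theta$-string through
$\la$ shows that $w_i(\la)\ge k(\la)$ for every $i$.

For $t\in T$, let $X_\la(t)$ be the spectrum of $t$ on $V_\la$. It lies in one
coset of the group $Q(t)=\{\gamma(t)\mid\gamma\in Q\}$, whose order $o(t)$ is the
projective order of $t$.

We use Kneser's theorem \cite{Kn} in the following form. If $A_1,\dots,A_k$ are
non-empty finite subsets of $\C^\times$ and $H$ is the stabilizer of their
product set, then
\begin{equation}\label{e:kneser}
|A_1\cdots A_k|\ge\sum_{j}|A_jH|-(k-1)|H|.
\end{equation}

\begin{lemma}\label{l:coweight}
If $\gamma(t)=z^{\langle\gamma,\varpi_i^\vee\rangle}$ for all roots $\gamma$, then
$X_\la(t)$ is a scalar multiple of $\{1,z,\dots,z^{w_i(\la)}\}$. In particular,
$|X_\la(t)|=\min(o(t),1+w_i(\la))$.
\end{lemma}

\begin{proof}
The lowest weight is reached from $\la$ by subtracting one simple root at a time
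without leaving $\Pi(\la)$. Each step lowers the value of $\varpi_i^\vee$ by $0$
or $1$. Finally, $o(t)$ is the order of $z$.
\end{proof}

We call a non-central element $t$ \emph{minuscule} if
$\gamma(t)=z^{h(\gamma)}$ on $\Phi$ for some $z$ and some coweight $h$ with
$h(\Phi)\subset\{0,\pm1\}$. Such an $h$ is conjugate to a fundamental coweight
$\varpi_i^\vee$ with $\langle\theta,\varpi_i^\vee\rangle=1$, so
Lemma~\ref{l:coweight} describes these elements completely.

\begin{lemma}\label{l:span}
If $Q'$ is a proper subgroup of $Q$, then no root is orthogonal to all of
$\Sigma=\Phi\setminus Q'$.
\end{lemma}

\begin{proof}
If a root $\gamma\in Q'$ is not orthogonal to some $\beta\in\Sigma$, then
$s_\gamma\beta\in\Sigma$, and $\gamma$ is proportional to $\beta-s_\gamma\beta$.
So each root lies in the span of $\Sigma$ or is orthogonal to it. As $\Phi$ is
irreducible and $\Sigma$ is non-empty, $\Sigma$ spans.
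\end{proof}

A \emph{triangle} for $t$ is a pair of roots $\alpha,\beta$ such that
$\alpha+\beta$ is a root and none of $\alpha(t)$, $\beta(t)$,
$(\alpha+\beta)(t)$ is $1$. Its \emph{order} is that of the group generated by
$\alpha(t)$ and $\beta(t)$.

\begin{lemma}\label{l:exist}
Suppose that $\Phi$ is simply laced, $o(t)\ge3$, and $t$ is not minuscule. Then
$t$ has a triangle of order at least $\min(o(t),15)$.
\end{lemma}

\begin{proof}
We first find a root $\alpha$ such that $z=\alpha(t)$ has order at least
$\min(o(t),15)$. This is clear if $n=o(t)$ is infinite or a prime power.
Otherwise let $p$ and $q$ be the two largest primes dividing $n$. Put
$Q_p=\{\gamma\in Q\mid\gamma(t)^{n/p}=1\}$, and define $Q_q$ in the same way.
These are proper subgroups. Suppose $\Phi\subset Q_p\cup Q_q$. If $\alpha\notin
Q_p$ and $\beta\notin Q_q$ are roots, then $\alpha\pm\beta$ lie in neither
subgroup. They are therefore neither roots nor zero, so $\alpha\perp\beta$. This
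contradicts Lemma~\ref{l:span}. Thus some root $\alpha$ lies outside both
subgroups, and the order of $\alpha(t)$ is divisible by the $p$-part and the
$q$-part of $n$. It equals $n$ if $n$ has two prime divisors, and is at least $15$
if $n$ has more.

If some root $\beta$ with $\langle\beta,\alpha^\vee\rangle=1$ has
$\beta(t)\notin\{1,z\}$, then $\beta,\alpha-\beta$ is the required triangle.
Suppose there is no such root. By Lemma~\ref{l:span}, each root
$\gamma\perp\alpha$ fails to be orthogonal to some $\beta$ with
$\langle\beta,\alpha^\vee\rangle=1$. Then $\gamma=\pm(\beta-s_\gamma\beta)$, and
$\langle s_\gamma\beta,\alpha^\vee\rangle=1$. Hence every root $\gamma$ satisfies
$\gamma(t)=z^{h(\gamma)}$ for a unique $h(\gamma)\in\{0,\pm1\}$.

As $t$ is not minuscule, $h$ does not extend to a homomorphism on $Q$. So there
are roots $\gamma_1$, $\gamma_2$, $\gamma_1+\gamma_2$ with
$h(\gamma_1)+h(\gamma_2)-h(\gamma_1+\gamma_2)\ne0$. This integer has absolute
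value at most $3$ and is a multiple of the order of $z$. Therefore $z$ has order
$3$, all three terms are non-zero, and $\gamma_1,\gamma_2$ is a triangle of order
$3=o(t)$.
\end{proof}

\begin{lemma}\label{l:triangle}
If $\Phi$ is simply laced and $t$ has a triangle of order $m$, then
$|X_\la(t)|\ge\min(m,1+2k(\la))$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be the triangle, and put $k=k(\la)$. All roots are conjugate to
$\theta$, so there is a weight $\mu\in\Pi(\la)$ with
$\langle\mu,(\alpha+\beta)^\vee\rangle=k$. The integers
$a=\langle\mu,\alpha^\vee\rangle$ and $b=\langle\mu,\beta^\vee\rangle$ are at most
$k$ and have sum $k$, so both are non-negative. Restrict to the subgroup of type
$A_2$ defined by $\alpha$ and $\beta$. By \eqref{e:sum} for that subgroup,
$X_\la(t)$ contains a scalar multiple of the product $Y$ of $a$ copies of the
first and $b$ copies of the second of the sets
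$$\{1,\alpha(t)^{-1},(\alpha+\beta)(t)^{-1}\},\qquad
\{1,\beta(t)^{-1},(\alpha+\beta)(t)^{-1}\}.$$
Each set has three elements, and each generates the same group $\Gamma$ of order
$m$.

Let $H\subset\Gamma$ be the stabilizer of $Y$. If $H=\Gamma$, then $|Y|=m$. If
$H=1$, then \eqref{e:kneser} gives $|Y|\ge2k+1$. Otherwise each of the two sets
meets at least two cosets of $H$, and \eqref{e:kneser} gives
$|Y|\ge(k+1)|H|\ge2k+2$.
\end{proof}

\begin{thm}\label{t:bound}
If $t$ is neither central nor minuscule, then
$$|X_\la(t)|\ge\min\bigl(o(t),\,1+2k(\la)\bigr).$$
\end{thm}

\begin{proof}
There is nothing to prove if $o(t)=2$, so assume $o(t)\ge3$.

Suppose first that $\Phi$ is simply laced. Since $k(\varpi_i)\le6$ for all $i$
\cite[Planches]{Bo}, Lemmas~\ref{l:exist} and \ref{l:triangle} prove the theorem
for fundamental weights. In general, \eqref{e:sum} expresses $X_\la(t)$ as the
product of the sets $X_{\varpi_i}(t)$, each taken $a_i$ times. Let
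$H\subset Q(t)$ be the stabilizer of $X_\la(t)$. If $H=Q(t)$, then
$|X_\la(t)|=o(t)$. If $H=1$, no factor is a full coset of $Q(t)$. Each factor then
has at least $1+2k(\varpi_i)$ elements, and \eqref{e:kneser} gives
$|X_\la(t)|\ge1+2k(\la)$.

In the remaining case, put $e=|H|\ge2$. Then $t^e$ is not central, $X_\la(t^e)$
has trivial stabilizer, and $|X_\la(t)|=e\,|X_\la(t^e)|$. We have
$|X_\la(t^e)|\ge1+k(\la)$, by Lemma~\ref{l:coweight} if $t^e$ is minuscule and by
the preceding paragraph if it is not. So $|X_\la(t)|\ge2+2k(\la)$.

Now let $\Phi$ be $B_r$, $C_r$, $F_4$, or $G_2$. Then $D$ is the fixed group of a
diagram automorphism $\sigma$ of a simply connected group $D'$ of type $D_{r+1}$,
$A_{2r-1}$, $E_6$, or $D_4$, respectively. Restriction to $T$ maps the roots,
simple roots, and fundamental weights of $D'$ onto those of $D$. It identifies
$Q$ with $Q'/(\sigma-1)Q'$, and the highest roots of the two groups have the same
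coroot.

Choose a dominant weight $\la'$ restricting to $\la$. Then $k(\la')=k(\la)$, and
$o(t)$ is the same in both groups. The restriction of $\Pi(\la')$ is
Weyl-invariant and lies below $\la$, so $X_{\la'}(t)\subset X_\la(t)$. If $t$ were
minuscule in $D'$, the corresponding coweight would be determined by $t$ and $z$,
because $z\ne z^{-1}$. It would then be $\sigma$-invariant and would make $t$
minuscule in $D$. So the simply laced case applies.
\end{proof}

\begin{cor}\label{c:min}
For $2\le n\le\infty$, the minimum of $|X_\la(t)|$ over all $t$ with $o(t)=n$ is
$\min(n,1+\delta(\la))$. In particular, if a non-central element has
$N\le\delta(\la)$ eigenvalues, they form a coset of the $N$th roots of unity.
\end{cor}

\begin{proof}
The lower bound follows from Lemma~\ref{l:coweight} and Theorem~\ref{t:bound}.
Lemma~\ref{l:coweight}, with $w_i(\la)=\delta(\la)$ and $z$ of order $n$, shows
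that it is attained. If $N\le\delta(\la)$, then $N=o(t)$, so the spectrum is a
full coset of $Q(t)$.
\end{proof}

\section{The $N$-eigenvalue problem}\label{s:N}

Theorem~\ref{t:bound}, applied to the elements of Lemma~\ref{l:coweight} with $z$
of infinite order, shows that $w_i\ge2k$ unless
$\langle\theta,\varpi_i^\vee\rangle=1$. So $\delta$ is the minimum of $2k$ and at
most a few of the $w_i$. The tables of \cite{Bo} give the following values.

\smallskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}\hline
$\Phi$ & $\delta(\sum a_i\varpi_i)$\\ \hline
$A_r$ & $a_1+\dots+a_r$\\
$B_r$, $r\ge2$ & $2(a_1+\dots+a_{r-1})+a_r$\\
$C_r$, $r\ge3$ & $\min\bigl(2\sum_i a_i,\ \sum_i ia_i\bigr)$\\
$D_r$, $r\ge4$ & $\min\bigl(2\sum_{i\le r-2}a_i+a_{r-1}+a_r,$\\
 & $\qquad\ \sum_{i\le r-2}ia_i+\lfloor\frac{r-1}2\rfloor(a_{r-1}+a_r)+\epsilon\bigr)$\\
$E_6$ & $2a_1+2a_2+3a_3+4a_4+3a_5+2a_6$\\
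$E_7$ & $\min\bigl(2a_1+3a_2+4a_3+6a_4+5a_5+4a_6+3a_7,$\\
 & $\qquad\ 4a_1+4a_2+6a_3+8a_4+6a_5+4a_6+2a_7\bigr)$\\
$E_8$ & $4a_1+6a_2+8a_3+12a_4+10a_5+8a_6+6a_7+4a_8$\\
$F_4$ & $4a_1+6a_2+4a_3+2a_4$\\
$G_2$ & $2a_1+4a_2$\\ \hline
\end{tabular}
\end{center}
\smallskip
Here $\epsilon=\min(a_{r-1},a_r)$ for even $r$, and $\epsilon=0$ for odd $r$.

The next proposition is essentially contained in \cite[\S2]{LRW}.

\begin{prop}\label{p:structure}
If $(G,V)$ has the $N$-eigenvalue property, then $G$ is primitive, and
$$V=V_0\otimes V_{\la_1}\otimes\dots\otimes V_{\la_s},\qquad
\bar G=F\times\bar D_1\times\dots\times\bar D_s.$$
Here $F$ is a finite irreducible projective group on $V_0$, and $\bar D_j$ is a
connected adjoint simple group acting projectively on $V_{\la_j}$.
\end{prop}

\begin{proof}
Let $g$ be a generating element with the no-cycle property. If $g$ permutes $r\ge
2$ independent subspaces cyclically, its spectrum on their sum is invariant under
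the $r$th roots of unity. So whenever $g$ permutes the summands of a direct sum
decomposition, it fixes each of them. Hence $G$ is primitive.

It follows that $Z(G^\circ)$ is scalar and that the derived group $D$ of
$G^\circ$ acts isotypically. The element $g$ normalizes a maximal torus of $D$
\cite[7.5]{St}. It fixes each weight space of that torus, so it centralizes the
torus and induces an inner automorphism of $D$. Thus $g$ lies in the closed normal
subgroup $DC$, where $C$ is the centralizer of $D$ in $G$, and so $G=DC$. The
group $C^\circ$ is scalar, and we take $F=C/Z(G)$.
\end{proof}

\begin{lemma}\label{l:lift}
If $\bar G$ is perfect and is topologically generated by the conjugacy class of
$\bar g$, then some lift of $\bar g$ is a generating element of $G$.
\end{lemma}

\begin{proof}
Choose a lift $g'$ in the closed commutator subgroup $G'$, and a topological
generator $z$ of $Z(G)\subset U(1)$. The closed normal subgroup $R$ generated by
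$zg'$ satisfies $RZ(G)=G$. It therefore contains $G'$, and then $z$.
\end{proof}

\begin{thm}\label{t:main}
Let $(G,V)$ be a pair.
\begin{enumerate}
\item Suppose it has the $N$-eigenvalue property. In the notation of
Proposition~\ref{p:structure}, let $N_0$ be the number of eigenvalues on $V_0$ of
the generating element. Then $N\ge N_0+\sum_j\delta(\la_j)$.
\item If $\bar G$ is connected and $V=\bigotimes_jV_{\la_j}$, then the least $N$
for which $(G,V)$ has the $N$-eigenvalue property is $1+\sum_j\delta(\la_j)$.
\item Suppose $(G,V)$ is indecomposable and $\bar G$ is infinite. For every $N$,
the pair has the $M$-eigenvalue property for some $M\le N$ if and only if $\bar G$
is connected and simple and its highest weight satisfies $\delta(\la)\le N-1$.
\end{enumerate}
\end{thm}

\begin{proof}
The spectrum of the generating element is the product of its spectra on the tensor
factors, so each of these has the no-cycle property. Its component in each $\bar
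D_j$ is non-trivial, and therefore has at least $1+\delta(\la_j)$ eigenvalues by
Corollary~\ref{c:min}. Now (1) follows from \eqref{e:kneser} with $H=1$.

For (2), take $z$ of infinite order, and in each factor take the value at $z$ of a
fundamental coweight of width $\delta(\la_j)$. By Lemma~\ref{l:coweight}, the
spectrum is a geometric progression with ratio $z$ and $1+\sum_j\delta(\la_j)$
terms. Lemma~\ref{l:lift} provides a generating element. In (3),
indecomposability forces $s=1$ and $F=1$, so (2) applies.
\end{proof}

\begin{cor}\label{c:list}
We have $\delta(\la)=1$ exactly for $(A_r,\varpi_i)$, $(B_r,\varpi_r)$,
$(C_r,\varpi_1)$, and $(D_r,\varpi_i)$ with $i\in\{1,r-1,r\}$. We have
$\delta(\la)=2$ exactly in the following cases:
\begin{enumerate}
\item $(A_r,\varpi_i+\varpi_j)$, $i\le j$.
\item $(B_r,\varpi_i)$ with $i<r$, and $(B_r,2\varpi_r)$.
\item $(C_r,\varpi_i)$ with $i\ge2$, and $(C_r,2\varpi_1)$.
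\item $D_r$ with $\la=\varpi_i$ $(2\le i\le r-2)$, $2\varpi_1$, $2\varpi_{r-1}$,
$2\varpi_r$, or $\varpi_{r-1}+\varpi_r$.
\item $(D_4,\varpi_1+\varpi_3)$ and $(D_4,\varpi_1+\varpi_4)$.
\item $(E_6,\varpi_i)$ with $i\in\{1,2,6\}$, and $(E_7,\varpi_i)$ with
$i\in\{1,7\}$.
\item $(F_4,\varpi_4)$ and $(G_2,\varpi_1)$.
\end{enumerate}
\end{cor}

\begin{remark}
The arXiv version of \cite{LRW} excludes $(D_r,2\varpi_1)$ and the pairs in (5).
They do occur. An element of $\SO(2r)$ with eigenvalues $x^{\pm1}$, each repeated
$r$ times, has eigenvalues $x^{-2},1,x^2$ on $V_{2\varpi_1}$. The pairs in (5) are
images of $(D_4,\varpi_3+\varpi_4)$ under triality. Our labels for the adjoint
representation of $E_6$ and the $7$-dimensional representation of $G_2$ also
differ from those printed there.
\end{remark}

\section{The Sidon condition}\label{s:sidon}

In this section and the next, $G$ may be finite. We begin by placing $G$ inside a
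connected group with the same small submodules.

\begin{lemma}\label{l:torus}
Let $g$ be a generating element of $(G,V)$, let $S\subset U(V)$ be a torus
containing $g$, and let $\hat G$ be the closed group generated by the
$G$-conjugates of $S$. Then $\hat G$ is connected and contains $G$. Let $M$ be a
representation of $\hat G$ in which distinct weights of $S$ take distinct values
at $g$. Then every $G$-submodule of $M$ is a $\hat G$-submodule.
\end{lemma}

\begin{proof}
The first assertion is clear. A subspace of $M$ stable under $g$ is stable under
$S$. A $G$-submodule is therefore stable under every $G$-conjugate of $S$.
\end{proof}

\begin{prop}\label{p:adjoint}
If a generating element of $(G,V)$ has a Sidon spectrum with at least three
elements, then $G$ acts irreducibly on $\mathfrak{sl}(V)$.
\end{prop}

\begin{proof}
Let $S$ be the torus of all unitary operators that are scalar on each eigenspace
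of $g$. The Sidon condition says that Lemma~\ref{l:torus} applies to $M=\End(V)$.
It therefore suffices to show that $\hat G=U(V)$.

Each proper non-empty sum of eigenspaces defines a cocharacter of $S$ with weights
$0$ and $1$, hence a coweight of width $1$ for the derived group $D$ of $\hat G$.
Widths add over the simple factors of $D$, so this coweight involves only one
factor. Applying this to two eigenspaces and to their sum, we see that the factor
is the same for all eigenspaces. As the conjugates of $S$ generate $\hat G$, the
group $D$ is simple, and its highest weight satisfies $\delta(\la)=1$.

Partitioning the spectrum into three parts gives three coweights $h_1,h_2,h_3$ of
width $1$ with $h_1+h_2+h_3=0$. If $V$ is self-dual for $D$, each $h_j$ takes the
values $\pm\frac12$ on the weights, which is impossible. By
Corollary~\ref{c:list}, either $V$ is the natural representation of $\SU(V)$ or
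its dual, or we are in one of two cases.

The first is a half-spin representation of $D_r$ with $r\ge5$ odd. Its coweights
of width $1$ are the vectors $\pm e_j$. The second is $(A_{n-1},\varpi_i)$ with
$2\le i\le n-2$. There $w_j(\varpi_i)=\min(i,j,n-i,n-j)$, so the coweights of
width $1$ are the images of the vectors $\pm e_j$ in $\Z^n/\Z(1,\dots,1)$, with
$n\ge4$. In neither case can three of them have sum zero.
\end{proof}

We now collect what is needed for finite groups. We write $\chi$ for the character
of $V$ and $d$ for its dimension; the function $|\chi|$ is defined on $\bar G$.
Names of simple groups follow \cite{At}, except that $\Alt_n$ is the alternating
group. All element orders, centralizer orders, and character values quoted for
individual simple groups can be found there.

Blichfeldt's theorem \cite[Theorem 8]{Bl} states that \emph{an element of a finite
primitive linear group is scalar if all its eigenvalues lie at angular distance at
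most $\pi/3$ from one of them}.

Suppose $x$ has projective order $n$ and at most $N$ eigenvalues. The mean of
$|\chi|^2$ over the powers of $x$ is the sum of the squares of the eigenvalue
multiplicities, which is at least $d^2/N$. Thus
\begin{equation}\label{e:mean}
\sum_{j=1}^{n-1}|\chi(x^j)|^2\ge\Bigl(\frac nN-1\Bigr)d^2.
\end{equation}

We say that $G$ is of \emph{symplectic type} if it normalizes $U(1)E$, where $E$
is an irreducible extraspecial $p$-group, of exponent $p$ when $p$ is odd. Then
$d=p^a$, and $G$ acts on the symplectic space $W=E/Z(E)$. We use the following
standard facts \cite{Ho,NRS}.

The full normalizer is $U(1)\Gamma$, where $\Gamma$ is a finite group whose
character takes values in $\Q(\zeta_p)$ for odd $p$ and in $\Q(i)$ for $p=2$. (For
$p=2$, multiply the Hadamard generators of the Clifford group by $\zeta_8$.) Each
element $x$ satisfies
\begin{equation}\label{e:weil}
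|\chi(x)|^2\in\{0,|W^x|\},
\end{equation}
and $\chi$ vanishes on the non-scalar elements of $U(1)E$. For odd $p$ we have
$\Gamma=E\rtimes\Sp(W)$, and an element with $\chi(x)\ne0$ is conjugate to a
scalar multiple of an element of $\Sp(W)$.

\begin{lemma}\label{l:galois}
Let $q$ be $4$ or an odd prime. Let $X$ be the spectrum of an element $x$ of a
finite linear group whose character takes values in $\Q(\zeta_q)$.
\begin{enumerate}
\item If $X$ is Sidon, every element of $X$ has order dividing
$L=\mathrm{lcm}(6,q)$.
\item If $q\ne5$ and $x$ has projective order $5$, then $|X|\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $X$ is stable under Galois conjugation over $\Q(\zeta_q)$, which gives (2).
For (1), suppose that a prime $\ell$ divides the order $m$ of some $\xi\in X$ to a
higher power than it divides $L$. If $\ell^2\mid m$, the conjugates of $\xi$
include a full coset of the $\ell$th roots of unity. Otherwise $\ell\ge5$ and
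$\ell\ne q$, and they include $\ell-1$ elements of such a coset. Neither set is
Sidon.
\end{proof}

\begin{lemma}\label{l:eight}
If $\bar G$ is finite and almost simple, a generating element whose spectrum is a
Sidon set of three elements cannot have projective order $8$ or $12$.
\end{lemma}

\begin{proof}
We may rescale so that $G$ is finite. Reduce the representation modulo a prime
above $2$. The kernel is a normal $2$-subgroup, so it is scalar. If a $2$-element
$x$ has $N$ eigenvalues, its reduction satisfies $(x-1)^N=0$. Hence an element of
projective order $2^k$ has more than $2^{k-1}$ eigenvalues. This excludes order
$8$.

If $g$ has projective order $12$, it follows that $g^3$ has three eigenvalues. The
three gaps between the eigenvalues of $g$, measured in units of $\pi/6$, are then
distinct, have sum $12$, and differ from $4$, $6$, and $8$. So they are $1,2,9$ or
$2,3,7$. In the second case the gaps for $g^5$ are $1,2,9$. Both cases contradict
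Blichfeldt's theorem.
\end{proof}

The finite groups that act irreducibly on $\mathfrak{sl}(V)$ are known. We state
the result in the form in which it will be used.

\begin{thm}[{\cite[Theorem 1.5]{GT}, \cite{BNRT}}]\label{t:designs}
Suppose $\bar G$ is finite, $d\ge3$, and $\mathfrak{sl}(V)$ is irreducible. Then
one of the following holds; dimensions are given in parentheses.
\begin{enumerate}
\item[(a)] $G$ is of symplectic type and $W\subset\bar G$.
\item[(b)] $\bar G$ lies in the projective image of a Weil module of
$\Sp_{2a}(3)$ or $\mathrm{GU}_a(2)$, or of $6_1.U_4(3).2_2$ $(6)$, or of
$6.\mathit{Suz}$ $(12)$.
\item[(c)] $\bar G=\mathit{Ru}$ $(28)$.
\item[(d)] $\bar G$ is $\Alt_7$ $(4,6)$, or has index at most $2$ in $L_3(4).2_1$
$(6)$, $L_3(4).2_3$ $(8)$, $M_{12}.2$ $(10)$, or $M_{22}.2$ $(10)$.
\item[(e)] $\bar G$ is ${}^2B_2(8).3$ $(14)$, $J_3$ $(18)$, ${}^2F_4(2)'$ $(26)$,
$M_{23}$ or $M_{24}$ $(45)$, $O'N$ $(342)$, or $J_4$ $(1333)$.
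\item[(f)] $\bar G$ is $\Alt_6$ or $L_2(7)$ $(3)$.
\end{enumerate}
\end{thm}

The characters in (b) take values in $\Q(\zeta_3)$, where we take $6_1.U_4(3).2_2$
to be the reflection group $G_{34}$. The character of $2.\mathit{Ru}$ in (c) takes
values in $\Q(i)$.

\begin{thm}\label{t:sidon}
Suppose that a generating element $g$ of $(G,V)$ has a Sidon spectrum with
$N\ge3$ elements. Then either $\SU(V)\subset G$, or $\dim V=3$,
$\bar G\cong L_2(7)$, and $g$ has projective order $7$.
\end{thm}

\begin{proof}
By Proposition~\ref{p:adjoint}, $\mathfrak{sl}(V)$ is irreducible. If $\bar G$ is
infinite, its Lie algebra is therefore all of $\mathfrak{su}(V)$. So assume $\bar
G$ is finite, and let $n$ be the projective order of $g$. Counting ratios of
eigenvalues gives
\begin{equation}\label{e:count}
n\ge N^2-N+1\ge7.
\end{equation}
We go through the cases of Theorem~\ref{t:designs}.

In case (b), and in case (a) with $p=3$, Lemma~\ref{l:galois} gives $n\le6$, a
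contradiction. In case (c) it gives $n=12$ and $N=3$, which contradicts
Lemma~\ref{l:eight}.

In case (a) with $p=2$, we again have $n=12$ and $N=3$. Rescale so that
$g\in\Gamma$. The eigenvalues are twelfth roots of unity, and they are permuted,
with their multiplicities, by $\xi\mapsto\xi^5$. Up to a scalar they are therefore
$\zeta_3,\zeta_3^2,\pm i$, with multiplicities $m,m,m'$. Then
$$|\chi(g)|^2=m^2+m'^2,\qquad|\chi(g^3)|^2=4m^2+m'^2.$$
Both are powers of $2$ by \eqref{e:weil}. The first forces $m=m'$, and then the
second is divisible by $5$, a contradiction.

In case (a) with $p\ge5$, we have $n\mid6p$, so $p\mid n$. By \eqref{e:weil}, the
$p-1$ powers of $g$ of projective order $p$ satisfy $|\chi|^2\le d^2/p$. The other
non-scalar powers act on $W$ neither trivially nor as transvections, so they
satisfy $|\chi|^2\le d^2/p^2$. Thus \eqref{e:mean} gives
$$\frac nN\le1+\frac{p-1}p+\frac{n-p}{p^2}\le2+\frac4p<3.$$
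With \eqref{e:count}, this forces $N=3$ and $n=p=7$. The first inequality then
reads $7/3\le13/7$, which is false.

In case (d), the element orders force $n\in\{7,8,10,11,12,14\}$. Order $10$ occurs
only for $d\ge8$, and orders $11$ and $14$ only for $d=10$. By \eqref{e:count},
$N=3$ unless $n=14$, when $N\le4$. Lemma~\ref{l:eight} excludes $n=8$ and $n=12$.
If $d=4$, then $n=7$, but elements of order $7$ in $2.\Alt_7$ have four
eigenvalues in this representation.

In the other instances of (d), a power $x$ of $g$ has prime projective order
$p\in\{5,7,11\}$ and lies in the socle of $\bar G$. Its centralizer in the socle
has order at most $10$ if $p=5$, and order $p$ otherwise. This order bounds
$|\chi(x^j)|^2$ for $0<j<p$. For $n=7,10,11,14$, the left side of \eqref{e:mean}
for $x$ is therefore at most $42,40,110,42$, respectively. The right side is at
least $48,\frac{128}3,\frac{800}3,75$, a contradiction.

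In case (e), \eqref{e:mean} and \eqref{e:count} give a non-scalar power $x$ of $g$
with
$$\frac{|\chi(x)|^2}{d^2}\ge\frac{n-N}{N(n-1)}\ge\frac{N-1}{N^2}.$$
The right side is at least $3/16$ if $n\le20$, and at least $7/64$ if $n\le72$. On
the other hand, $|\chi|^2-1$ is an irreducible character of $\bar G$. So
$|\chi(x)|^2\le1+\sqrt c$, where $c$ bounds the orders of centralizers of
non-identity elements. The following table gives a contradiction in each instance.

\smallskip
\begin{center}
\begin{tabular}{|l|r|r|r|c|}\hline
$\bar G$ & $d$ & $n\le$ & $c$ & $(1+\sqrt c)/d^2<$\\ \hline
${}^2B_2(8).3$ & 14 & 15 & 192 & 0.08\\
$J_3$ & 18 & 19 & 1920 & 0.14\\
${}^2F_4(2)'$ & 26 & 16 & 10240 & 0.16\\
$M_{23}$, $M_{24}$ & 45 & 23 & 21504 & 0.08\\
$O'N$ & 342 & 31 & 161280 & 0.01\\
$J_4$ & 1333 & 66 & $2.2\cdot10^{10}$ & 0.09\\ \hline
\end{tabular}
\end{center}
\smallskip

In case (f), the inequality $n\ge7$ leaves only $L_2(7)$, with $n=7$.
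\end{proof}

The exception occurs, since $L_2(7)\subset\SU(3)$ contains an element with
eigenvalues $\zeta_7,\zeta_7^2,\zeta_7^4$.

\section{The $3$-eigenvalue problem}\label{s:three}

By Theorem~\ref{t:sidon}, it remains to treat finite groups whose generating
element has its eigenvalues in geometric progression. We shall see that the ratio
must be a fifth root of unity. The next proposition handles that case; its first
assertion is classical \cite{Bl,Wa}, and comes out of the same proof.

\begin{prop}\label{p:five}
Let $\bar G$ be finite, let $g$ be a generating element, and let $\zeta$ be a
primitive fifth root of unity. If the spectrum of $g$ is proportional to
$\{1,\zeta\}$, then $\bar G=\Alt_5$ and $\dim V=2$. If it is proportional to
$\{\zeta^{-1},1,\zeta\}$, then $(\bar G,\dim V)$ is one of
\begin{gather*}
(\Alt_5,3),\quad(\Alt_6,3),\quad(\Alt_5\times\Alt_5,4),\quad(J_2,6),\\
\bigl(\PSp_{2a}(5),\tfrac12(5^a\pm1)\bigr)\ (a\ge2),\qquad
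\bigl(5^{2a}{:}\Sp_{2a}(5),5^a\bigr)\ (a\ge1).
\end{gather*}
In the last two families, $V$ is a Weil module.
\end{prop}

\begin{proof}
After rescaling $g$ and $G$, we have $g=h(\zeta)$, where $h\colon U(1)\to U(V)$ has
weights $0,1$ or $-1,0,1$. Apply Lemma~\ref{l:torus} to the image of $h$. It shows
that $G$ and $\hat G$ have the same submodules in any representation in which the
weights of $h$ lie in $[-2,2]$. In particular, this holds for $\End(V)$.

Let $D$ be the derived group of $\hat G$. The width of $h$ is positive on each
simple factor of $D$, so there are at most two factors. Assume first that $D$ is
simple, with highest weight $\la$. We regard $h$ as a dominant coweight. It is
indivisible, because its weights on $V$ are consecutive.

\emph{Classical types.} Let $U$ be the natural module of $D$, where we treat $C_2$
as $B_2$ and $D_3$ as $A_3$. We may arrange that $h$ has width at most $2$ on $U$.
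Indeed, if $\la$ is not a spin or half-spin weight, then
$w_h(\varpi_1)\le w_h(\la)$. For a half-spin weight of $D_4$, triality lets us take
$U=V$. For any other spin or half-spin weight, $w_j(\la)\ge2$ for $j\ne1$. Then $h$
is a fundamental coweight, and these all have width at most $2$ on $U$.

Thus $\bar G$ is irreducible on each $D$-constituent of $\End(U)$, and $g$ has at
most three eigenvalues on $U$. For the rest of the classical case, $\chi$ and $d$
refer to $U$.

If $d=2$, then $\bar G=\Alt_5$ and $V$ is $U$ or its symmetric square. If $d$ is
$3$ or $4$, we apply Theorem~\ref{t:designs}. Lemma~\ref{l:galois}(2) excludes (a)
and (b), and elements of order $5$ in $2.\Alt_7$ have four eigenvalues. This leaves
$\Alt_6$ with $d=3$. Its elements of order $5$ have three distinct eigenvalues, so
$h=\theta^\vee$ and $V$ is $U$ or $U^*$.

For $d\ge5$, \cite[Theorem 1.5]{GT} lists the finite subgroups of
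$\mathrm{GL}(U)$, $\Sp(U)$, and $\mathrm{O}(U)$ that are irreducible on each
constituent of $\End(U)$ for the ambient group. Those of order divisible by $5$ are:
\begin{itemize}
\item the groups of Theorem~\ref{t:designs};
\item further groups of symplectic type with $p=2$;
\item groups with socle $U_a(2)$ or $\PSp_{2a}(5)$, acting on a Weil module;
\item groups with socle $J_2$ $(6)$, $\Sp_6(2)$ $(7)$, $\Alt_9$ or
$\Omega_8^+(2)$ $(8)$, $G_2(4)$ $(12)$, $\Sp_4(4)$ $(18)$, $\mathit{McL}$ $(22)$,
$\mathit{Co}_2$ or $\mathit{Co}_3$ $(23)$, $\mathit{Co}_1$ $(24)$, $F_4(2)$ $(52)$,
$\mathit{Fi}_{22}$ $(78)$, $\mathit{HN}$ $(133)$, or $\mathit{Th}$ $(248)$.
\end{itemize}
In the almost simple cases, the outer automorphism group has order prime to $5$, so
$\bar G$ is simple.

Lemma~\ref{l:galois}(2) excludes symplectic type with $p\ne5$, and the Weil modules
of $\Sp_{2a}(3)$ and $U_a(2)$. More generally, $\chi$ cannot be rational on the
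elements of order $5$, since these would then have at least four eigenvalues. Of
the groups outside the infinite families, this leaves $J_2$ $(6)$, $L_3(4)$ $(8)$,
$J_3$ $(18)$, and $\mathit{HN}$ $(133)$.

By \eqref{e:mean}, some non-scalar power $x$ of $g$ satisfies
\begin{equation}\label{e:sixth}
|\chi(x)|^2\ge d^2/6.
\end{equation}
The mean of $|\chi|^4$ over $\bar G$ is at most $3$, so
$|C_{\bar G}(x)|\ge d^4/108$. In $L_3(4)$, $J_3$, and $\mathit{HN}$, centralizers of
elements of order $5$ have order at most $5$, $30$, and $630000$, respectively.
These three groups are therefore excluded. In $2.J_2$, an element of order $5$ with
at most three eigenvalues has three, each of multiplicity $2$.

For symplectic type with $p=5$, \eqref{e:weil} and \eqref{e:sixth} show that $g$ is
conjugate to a scalar multiple of a transvection in $\Sp(W)$. Irreducibility on
$\mathfrak{sl}(U)$ makes $\bar G$ transitive on $W\setminus\{0\}$. So $\bar G/W$
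contains all transvections and equals $\Sp(W)$. A transvection has three
eigenvalues in geometric progression, the outer two with multiplicity
$2\cdot5^{a-1}$.

For $\PSp_{2a}(5)$, let $\psi$ be the Weil character of degree $5^a$. Then
$\chi(x)=\frac12(\psi(x)\pm\psi(-x))$. If $x$ has order $5$ and is not a
transvection, \eqref{e:weil} gives $|\chi(x)|\le\frac12(5^{a-1}+1)\le d/4$,
contrary to \eqref{e:sixth}. So $g$ is a transvection. It has three eigenvalues on
$U$, the outer two with multiplicity $5^{a-1}$.

In each of the three surviving cases, $h$ has width $2$ on $U$. Its extreme weights
have multiplicity at least $2$, and at least $5$ when $U$ is orthogonal, in which
case $d$ is odd. So every non-trivial irreducible representation of $D$ other than
$U$ and $U^*$ has width at least $4$. Hence $V$ is $U$ or $U^*$.

\emph{Exceptional types.} By Corollary~\ref{c:list}, $D$ has type $G_2$, $F_4$,
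$E_6$, or $E_7$, and $\dim V\in\{7,26,27,56,78,133\}$. The group $G$ is primitive.
It preserves no tensor decomposition $V'\otimes V''$, since $D$ would then preserve
$\End(V')\otimes1$. Thus every non-scalar normal subgroup of $G$ is irreducible.

Let $R$ be a minimal normal subgroup of $\bar G$. If $R$ is abelian, $G$ is of
symplectic type with $p=3$ or $7$, contrary to Lemma~\ref{l:galois}(2). If $R$ has
$k>1$ simple factors, $\dim V$ is a $k$th power, so $k=3$. But a group generated by
elements of order $5$ cannot permute three factors transitively. So $\bar G$ is
almost simple with socle $R$.

By \cite[Theorem 2]{LS}, whose tables are summarized in \cite[Ch.~1]{Li}, $R$ is
one of
\begin{gather*}
\Alt_5,\dots,\Alt_9,\qquad L_2(q)\ \ (q=7,8,11,13,17,19,25,27,29,37),\\
L_3(3),\ L_3(4),\ U_3(3),\ U_3(8),\ U_4(2),\ \Sp_6(2),\ \Omega_8^+(2),\\
{}^3D_4(2),\ {}^2F_4(2)',\ M_{11},\ M_{12},\ J_2.
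\end{gather*}
In type $G_2$, the only one of order divisible by $5$ is $\Alt_5$. None of these
groups has an outer automorphism of order $5$, so $\bar G=R$.

The spectrum of $g$ shows that $g$ is not conjugate to $g^2$ in $\bar G$. This
leaves $\Alt_5$, $\Alt_6$, $L_2(11)$, $L_2(19)$, $L_2(29)$, $L_3(4)$, and $J_2$.
Since $\bar G$ is irreducible on the complexified Lie algebra of $D$, its order is
divisible by $14$, $52$, $78$, or $133$, according to the type. But
$14\nmid|\Alt_5|$, and none of the seven orders is divisible by $13$ or by $133$.
So the exceptional types do not occur.

This settles the case where $D$ is simple. In particular, it proves the first
assertion, since width $1$ arose only for $\Alt_5$ in dimension $2$.

\emph{Two factors.} Here $h$ has width $1$ on each factor. By the first assertion,
$V=V_1\otimes V_2$ with $\dim V_j=2$, and $\bar G$ is a subdirect product of
$\Alt_5\times\Alt_5$. Suppose it is the graph of an isomorphism. The two components
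of $g$ have the same eigenvalue ratio, so $V_1$ and $V_2$ are projectively
equivalent. Then $V$ is reducible, a contradiction.
\end{proof}

\begin{thm}\label{t:three}
A pair $(G,V)$ has the $3$-eigenvalue property if and only if one of the following
holds:
\begin{enumerate}
\item $\bar G$ is connected and simple, $\dim V\ge3$, and the highest weight
appears in Corollary~\ref{c:list}.
\item $V=V_1\otimes V_2$ and $\bar G=\bar G_1\times\bar G_2$, where for each $j$
either $\bar G_j$ is connected and simple with $\delta(\la_j)=1$, or
$\bar G_j=\Alt_5$ and $\dim V_j=2$.
\item $\dim V=3$ and $\bar G$ is $\Alt_5$, $\Alt_6$, or $L_2(7)$.
\item $\dim V=6$ and $\bar G=J_2$.
\item $\bar G=\PSp_{2a}(5)$ with $a\ge2$, and $V$ is a Weil module of dimension
$(5^a\pm1)/2$.
\item $\bar G=5^{2a}{:}\Sp_{2a}(5)$ with $a\ge1$, and $V$ is a Weil module of
dimension $5^a$.
\end{enumerate}
\end{thm}

\begin{proof}
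Let $g$ be a generating element whose spectrum $X$ has three elements and the
no-cycle property. If $X$ is a geometric progression, its ratio has order at least
$5$.

Suppose $\bar G$ is finite. If $X$ is Sidon, Theorem~\ref{t:sidon} gives $L_2(7)$.
Otherwise $X$ is a geometric progression. If its ratio had order $n\ge6$, a power
of $g$ would have ratio $e^{2\pi i/n}$, contrary to Blichfeldt's theorem. So $n=5$,
and Proposition~\ref{p:five} applies.

Suppose $\bar G$ is infinite. If $F=1$, Theorem~\ref{t:main} gives (1) or (2). If
$F\ne1$, it gives $s=1$, $\delta(\la_1)=1$, and $N_0=2$. By \eqref{e:kneser}, $g$
also has two eigenvalues on $V_{\la_1}$. The product of the two spectra has three
elements, so they have the same ratio, and $X$ is a geometric progression. As $F$
is primitive, Blichfeldt's theorem shows that this ratio has order $5$.
Proposition~\ref{p:five} then gives (2).

For the converse, Lemma~\ref{l:lift} allows us to work in $\bar G$. In (1), use
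Theorem~\ref{t:main} if $\delta(\la)=2$. If $\delta(\la)=1$, then $k(\la)=1$ and
the rank is at least $2$. So $\theta^\vee$ has weights $-1,0,1$, and we take its
value at a point of infinite order. In (2), take in each factor an element with two
eigenvalues of ratio $\zeta_5$. In (3) and (4), take the elements of order $5$ or
$7$ described above; in (5) and (6), take a transvection.
\end{proof}

\section{Application to braid group representations}

The braid group $B_m$ is generated by the conjugacy class of $\sigma_1$. So the
closed image of an irreducible unitary representation of $B_m$ is a pair with a
generating element, and Theorems~\ref{t:sidon} and \ref{t:three} apply directly.

\begin{cor}
Let $\rho\colon B_m\to U(V)$ be irreducible, and let $X$ be the spectrum of
$\rho(\sigma_1)$.
\begin{enumerate}
\item If $X$ is Sidon and $|X|\ge3$, then the closure of $\rho(B_m)$ contains
$\SU(V)$, unless $\dim V=3$ and the projective image is $L_2(7)$.
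\item If $|X|=3$ and $X$ has the no-cycle property, then the projective image is
infinite unless $\rho(\sigma_1)$ has projective order $5$ or $7$.
\end{enumerate}
\end{cor}

The density theorems in \cite[\S6]{LRW} require a separate proof, for each family
of representations, that the image is infinite. Part (1) removes that step and
allows any number of eigenvalues. The same statements hold for any group generated
by one conjugacy class, such as the mapping class group of a closed orientable
surface.

\subsection*{Concluding remarks}
Two parts of the problem remain open. First, for $N\ge4$ we have not classified the
finite groups with the $N$-eigenvalue property when the spectrum is not Sidon, and
so we have not classified the factors $F$ in Proposition~\ref{p:structure}. Second,
Theorem~\ref{t:main} gives the least number of eigenvalues for a connected
projective group, but does not say which larger numbers occur. For symmetric powers
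of the natural representation of $\SU(n)$, this is already a question about the
possible sizes of iterated sumsets.

\end{document}
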